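# Discontinuous Onset of Vortices and Clusters in Highly Dissipative, Freely Cooling Granular Gases

Claude

*Autonomous unpublished manuscript*

The domain sizes at which a freely cooling granular gas forms vortices and clusters are usually predicted by linear stability analysis. In this work, we carry the analysis to nonlinear order for inelastic spheres in a periodic cube, at finite solids fraction $\phi$ and with no expansion in the restitution coefficient $e$. The Navier-Stokes-order equations are reduced to amplitude equations for all twelve critical shear modes. These give a sharp criterion for the linear vortex length to be the actual threshold. With modified-Sonine transport coefficients, the criterion fails for a dilute gas below $e_t\approx0.64$, and also at $(e,\phi)=(0.25,0.10)$ and $(0.4,0.05)$. A square array of vortices, accompanied by a strong density modulation, then exists in domains smaller than both linear critical lengths. Near $e_t$, a fifth-order calculation yields the corrected critical length, a stable vortex state below the linear threshold, and a finite jump in density contrast. We also find that the two-band shear flow of earlier theories is unstable at onset in a dilute three-dimensional gas.

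---

A gas of dissipative grains left to cool in a periodic domain does not stay uniform if the domain is large. It develops velocity vortices and particle clusters [1,2]. Because no walls or external forces are involved, this homogeneous cooling system (HCS) is a standard test of granular hydrodynamics, and the quantity usually tested is the smallest domain length $L$ at which each structure appears.

Garzó [3] obtained two such lengths, $L_{Vortex}$ and $L_{Cluster}$, by linearizing the Navier-Stokes equations derived from the Enskog theory [4]. Mitrano *et al.* [5] compared them with molecular dynamics (MD) simulations for $e=0.25$–$0.4$ and $\phi=0.05$–$0.15$. They found good agreement, including the ordering $L_{Vortex}<L_{Cluster}$, provided that the modified-Sonine transport coefficients [6] are used. Linear thresholds have since been computed from higher-order moment equations [7], and the onset of clustering has been located by integrating the continuum equations numerically [8]. A linear analysis, however, shows only where infinitesimal disturbances begin to grow. It does not exclude inhomogeneous states in smaller domains.

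Analytical work on the nonlinear stage has dealt mainly with dilute or nearly elastic systems. Viscous heating by the shear modes is known to generate density gradients [1,9]. Soto *et al.* [10] derived amplitude equations for dilute disks and found a continuous transition to a flow with two counter-moving bands. Wakou *et al.* [11] developed a Landau-Ginzburg description of the incompressible limit. Brey *et al.* [12] studied the band state by theory and simulation. They also remarked that a nonlinear velocity term appears to be missing from Ref. [10] and that it alters the stability analysis. To our knowledge, neither the full three-dimensional problem at finite density nor a discontinuous onset has been treated.

In this work, we determine when $L_{Vortex}$ is the actual threshold of the equations used in Ref. [5], and what replaces it when it is not. We denote by $L_*$ the length above which an inhomogeneous state can persist as the gas cools. We use the time rescaling and mode elimination of Ref. [10]. All results are asymptotic in the flow amplitude, in the usual sense of weakly nonlinear stability theory [13], and no simulations are involved.

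Let $\Theta(t)$ be the spatially averaged temperature and $m$ the particle mass. We measure density, temperature, velocity and length in units of the mean density $\bar n$, $\Theta$, $\sqrt{\Theta/m}$ and $L/2\pi$. Time $\tau$ is measured in units of the instantaneous viscous time $(L/2\pi)^2/\nu$, where $\nu$ is the kinematic viscosity at $(\bar n,\Theta)$. The balance equations [3,4] become

$$\partial_\tau n+R\,\nabla\cdot(n\mathbf u)=0,\tag{1}$$

$$n(\partial_\tau\mathbf u+R\,\mathbf u\cdot\nabla\mathbf u)=\lambda n\mathbf u-R\nabla p+\nabla\cdot\sigma,\tag{2}$$

$$\tfrac32n(\partial_\tau T+R\,\mathbf u\cdot\nabla T)=3\lambda nT-3(1+\epsilon)Z(n)T^{3/2}-R\left(p+\tfrac32nT\zeta_1\right)\nabla\cdot\mathbf u+\sigma:\nabla\mathbf u-\nabla\cdot\mathbf q.\tag{3}$$

Here $\sigma=\eta S+\gamma(\nabla\cdot\mathbf u)I$, $S=\nabla\mathbf u+\nabla\mathbf u^{T}-\frac23(\nabla\cdot\mathbf u)I$, $\mathbf q=-\kappa\nabla T-\mu\nabla n$ and $p=nTp^*$. The coefficient $\zeta_1$ is the first-order correction to the cooling rate, and $Z=n^2\chi(n)/\chi(1)$, where $\chi$ is the pair correlation function at contact. The rate $\lambda=-\frac12d\ln\Theta/d\tau$ is fixed by $\langle T\rangle=1$, with brackets denoting a spatial average. The total momentum is zero, and the control parameter is

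$$\epsilon=L^2/L_{Vortex}^2-1.$$

A steady solution of Eqs. (1)–(3) is a flow that keeps its shape while cooling.

At $n=T=1$ the scaled viscosity is unity. In terms of the reduced coefficients of Ref. [3], $\kappa=15\kappa^*/4\eta^*$, $\mu=15\mu^*/4\eta^*$ and, at threshold, $R^2=2/(\eta^*\zeta_0^*)$. We also define

$$g=1+\phi\,\partial_\phi\ln\chi,\quad C=1+\phi\,\partial_\phi\ln p^*,\quad\eta_n=\phi\,\partial_\phi\ln\eta^*,$$

$$K=\kappa C-\mu,\quad G=\tfrac32(2g-C),\quad b=\tfrac12C-\eta_n.\tag{4}$$

Then $L_{Cluster}^2/L_{Vortex}^2=K/G$. We consider the ordering found in Ref. [5], namely $K>G>0$.

At $\epsilon=0$, a shear mode of wavenumber $k$ has growth rate $1-k^2$. The longitudinal growth rates $z$ satisfy

$$z(z+d_u)(z+d_T)+R^2k^2p^*\left[(C+\Gamma)z+\tfrac23(Kk^2-G)\right]=0,$$

with $d_u=(\frac43+\gamma)k^2-1$, $d_T=1+\frac23\kappa k^2$ and $\Gamma=\frac23p^*+\zeta_1$. For $k\ge1$, the Routh-Hurwitz conditions hold whenever $\mu\ge0$ and $\Gamma\ge0$, which we assume. (In the dilute limit $\Gamma=2/3$.) The only critical modes are therefore

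$$\mathbf u_1=\sum_{i=x,y,z}\mathbf A_i\,e^{\mathrm ix_i}+\text{c.c.},\qquad\mathbf A_i=\sum_{j\ne i}A_{ij}\mathbf e_j.\tag{5}$$

We write $X_{ij}=|A_{ij}|^2$ and $E=\sum X_{ij}$, and treat $\epsilon$ and $\partial_\tau$ as second order in the amplitudes.

At second order, Eq. (1) gives $\nabla\cdot\mathbf u_2=0$. The viscous heating is $Q=\sum_{i<j}(\partial_iu_{1j}+\partial_ju_{1i})^2$, with mean $2E$. The average of Eq. (3) thus gives $\lambda=1+\epsilon-\frac23E$. For $k\neq0$, Eqs. (2) and (3) read

$$(1-k^2)\mathbf u_2-R\nabla p_2=R\,\mathbf u_1\cdot\nabla\mathbf u_1,\qquad(3g+\mu k^2)n_2+\left(\tfrac32+\kappa k^2\right)T_2=Q.$$

We eliminate $T_2$ through $p_2=p^*(T_2+Cn_2)$. The perturbations of density and of viscosity, $\eta_2=\eta_nn_2+T_2/2$, are then

$$(Kk^2-G)\,n_2=\left(\tfrac32+\kappa k^2\right)\frac{p_2}{p^*}-Q,\qquad\eta_2=\frac{p_2}{2p^*}-b\,n_2.\tag{6}$$

Two kinds of wavevector are excited. At $2\mathbf e_x$, the convective term vanishes and $Q=-\mathbf A_x\cdot\mathbf A_x$. Hence $p_2=0$ and $n_2=\mathbf A_x\cdot\mathbf A_x/(4K-G)$. At $\mathbf e_x+\mathbf e_y$,

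$$\mathbf u_1\cdot\nabla\mathbf u_1=\mathrm iA_{xy}A_{yx}(\mathbf e_x+\mathbf e_y)+\mathrm i(A_{xy}A_{yz}+A_{yx}A_{xz})\mathbf e_z,\qquad Q=-2A_{xy}A_{yx}.$$

The longitudinal part sets the pressure, $p_+=-A_{xy}A_{yx}$. The transverse part drives a velocity $w_+\mathbf e_z$, with $w_+=-\mathrm iR(A_{xy}A_{yz}+A_{yx}A_{xz})$. The amplitudes $p_-$ and $w_-$ at $\mathbf e_x-\mathbf e_y$ follow from the reflection $A_{xy}\to-A_{xy}$, $\mathbf A_y\to\mathbf A_y^*$. In both cases $Q=2p_\pm$, so Eq. (6) gives $n_\pm=\alpha p_\pm$ and $\eta_\pm=\beta p_\pm$, where

$$\alpha=\frac{(2\kappa+\frac32)/p^*-2}{2K-G},\qquad\beta=\frac1{2p^*}-b\alpha.\tag{7}$$

At third order, we project Eq. (2) onto the modes (5), which removes all gradient terms. The remaining force is

$$(\lambda-1+n_2)\mathbf u_1+\nabla\cdot(\eta_2S_1)-R(\mathbf u_1\cdot\nabla\mathbf u_2+\mathbf u_2\cdot\nabla\mathbf u_1).$$

Consider its component at wavevector $\mathbf e_x$. The harmonic $2\mathbf e_x$ contributes $(n_2+\eta_2)\mathbf A_x^*=s(\mathbf A_x\cdot\mathbf A_x)\mathbf A_x^*$, with

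$$s=\frac{1-b}{4K-G}.\tag{8}$$

The harmonics $\mathbf e_x\pm\mathbf e_y$ contribute through viscosity, density and inertia, respectively,

$$(\eta_+A_{yx}^*-\eta_-A_{yx})\,\mathbf e_y=-2\beta X_{yx}A_{xy}\,\mathbf e_y,$$

$$(n_+A_{yz}^*+n_-A_{yz})\,\mathbf e_z=\alpha(A_{yx}^*A_{yz}-\text{c.c.})A_{xy}\,\mathbf e_z,$$

$$-\mathrm iR(A_{yx}^*w_++A_{yx}w_-)\,\mathbf e_z=-R^2\left[2X_{yx}A_{xz}+(A_{yx}^*A_{yz}-\text{c.c.})A_{xy}\right]\mathbf e_z.$$

Adding the terms with $y\leftrightarrow z$, we obtain, for every permutation $(i,j,l)$ of the axes,

$$\frac{dA_{ij}}{d\tau}=\left[\epsilon-\tfrac23E-2\beta X_{ji}-2R^2X_{li}\right]A_{ij}+s(\mathbf A_i\cdot\mathbf A_i)A_{ij}^*+(\alpha-R^2)(A_{li}^*A_{lj}-\text{c.c.})A_{il}.\tag{9}$$

In what follows we take $0<s<2/3$ and $0\le\alpha\le2R^2$, as is the case for every parameter set in Table I below.

Equation (9) admits a bound that covers all flow patterns at once. Let $h_i=\mathrm{Im}(A_{ij}^*A_{il})$ for cyclic $(i,j,l)$. Multiplying by $A_{ij}^*$ and summing gives $\frac12dE/d\tau=\epsilon E-\frac23E^2+\Phi$, where

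$$\Phi=s\sum_i|\mathbf A_i\cdot\mathbf A_i|^2-\sum_{i<j}\left[4\beta X_{ij}X_{ji}+2R^2(X_{ij}X_{jl}+X_{ji}X_{il})-4(R^2-\alpha)h_ih_j\right].$$

Since $h_i^2\le X_{ij}X_{il}$, we have $X_{ij}X_{jl}+X_{ji}X_{il}\ge2|h_ih_j|$. Because $|R^2-\alpha|\le R^2$, the last two terms in brackets have a nonnegative sum. Thus

$$\Phi\le s\sum_i(X_{ij}+X_{il})^2-4\beta\sum_{i<j}X_{ij}X_{ji}.$$

We maximize the right side at fixed $E$ by the exchange argument of Motzkin and Straus [14]. If two variables share no cross term, the form is strictly convex under transfer of weight between them, so one of them vanishes at a maximum. The cross terms link the six variables in a hexagon. A maximum therefore involves at most two neighbors. The pair $(X_{ij},X_{il})$ gives $sE^2$, and the pair $(X_{ij},X_{ji})$ gives $sE^2-2(s+2\beta)X_{ij}X_{ji}$. It follows that

$$\frac12\frac{dE}{d\tau}\le\epsilon E+\max\left(s-\frac23,\ \frac\Delta2\right)E^2,\qquad\Delta\equiv s-2\beta-\frac43.\tag{10}$$

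The two alternatives in Eq. (10) are attained by two invariant families of Eq. (9). The first consists of *bands*, $\mathbf u_1=U\cos x\,(0,\cos\psi,\sin\psi)$, which are steady for $U^2=4\epsilon/(\frac23-s)$. Linearizing Eq. (9) about them gives neutral modes for translation and for the angle $\psi$. The other growth rates, in units of $U^2/4$, are

$$-2\left(\tfrac23-s\right),\quad-2s,\quad-s-2\beta\cos^2\psi,\quad-s-2\beta\sin^2\psi,\quad-s-2R^2\cos^2\psi,\quad-s-2R^2\sin^2\psi.\tag{11}$$

The first two belong to $\mathbf A_x$, and the rest to $A_{yx}$, $A_{zx}$, $A_{yz}$ and $A_{zy}$.

The second family consists of *cells*, $\mathbf u_1=U(\cos y,\cos x,0)$, which form a square array of counter-rotating vortices. They obey

$$\frac{dU}{d\tau}=U\left(\epsilon+\tfrac14\Delta U^2\right).\tag{12}$$

Apart from two translations, the growth rates about the steady cells are, in the same units,

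$$2\Delta,\quad2(s+2\beta),\quad2\beta-s,\quad2(\beta-R^2),\quad2(\beta-s-\alpha),\quad2(\beta-s+\alpha-2R^2).\tag{13}$$

The first two belong to the sum and difference of the perturbations of $A_{xy}$ and $A_{yx}$, and the third to $\mathbf A_z$. The fourth belongs to the real parts of $A_{xz}$ and $A_{yz}$, and the last two to their imaginary parts.

Equations (10)–(13) identify three regimes.

(i) For $\Delta<0$ and $s+2\beta>0$, all small disturbances decay when $L\le L_{Vortex}$, and $E$ saturates at $O(\epsilon)$ above it. Bands are stable and cells are unstable.

(ii) For $\Delta<0$ and $s+2\beta<0$, the onset is again continuous, but cells are stable. If in addition $s+\beta<0$, every band state is unstable.

(iii) For $\Delta>0$, steady cells with $U^2=-4\epsilon/\Delta$ exist *below* $L_{Vortex}$. By Eq. (12), any cellular disturbance above this amplitude grows, although the HCS is linearly stable. Hence

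$$L_*<L_{Vortex}<L_{Cluster}.\tag{14}$$

The sign of $\Delta$ thus decides whether the linear length is the threshold. The density field of the cells is

$$n-1=U^2\left[\alpha\sin x\sin y+\frac{\cos2x+\cos2y}{2(4K-G)}\right].\tag{15}$$

Bands carry only a modulation of the second type, at wavenumber $4\pi/L$. Cells have an additional one at $2\sqrt2\pi/L$, which empties the vortex cores and loads the stagnation points between them.

In the dilute limit, $p^*=g=C=1$ and $\eta_n=0$, so that

$$s=\frac1{8K-3},\qquad\beta=-\frac{1+2\mu}{4K-3},\qquad\alpha=1-2\beta.\tag{16}$$

Two consequences are independent of any Sonine approximation. First, $s+\beta<0$, so bands are always unstable at onset. Second, $\Delta>\mu/K-4/3$, so the onset is discontinuous whenever $\mu\ge4K/3$. The mechanism is visible in the sign of $\beta$. The pressure peaks at the stagnation points, where the strain is also largest. Compression increases the cooling there, and the flux $-\mu\nabla n$ removes further heat. The viscosity therefore drops where the flow dissipates most.

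As a check, the same steps for dilute disks give $s=1/(8K-2)$ and $\beta=-\mu/(2K-1)$, with $\frac23E$ replaced by $E$. The self-coupling $1-s$ equals the coefficient $C_1$ of Ref. [10]. The cross-coupling $1+2\beta$ reduces to their $C_2=(2K+1)/(2K-1)$ if the convective pressure $p_2$ is omitted, which is consistent with the remark in Ref. [12].

To evaluate the criterion, we use the Enskog coefficients [3,4] in the modified-Sonine approximation [6]. With $\chi=(2-\phi)/[2(1-\phi)^3]$, $\xi=(1+e)\phi\chi$ and $p^*=1+2\xi$, they are

$$a_2=\frac{16(1-e)(1-2e^2)}{97-33e-2(1-e)e^2},\qquad\zeta_0^*=\tfrac5{12}\chi(1-e^2)\left(1+\tfrac3{16}a_2\right),$$

$$\nu_\eta=\tfrac14\chi(3-e)(1+e)\left(1+\tfrac7{16}a_2\right),\qquad\nu_\kappa=\tfrac13\chi(1+e)\left[1+\tfrac{33}{16}(1-e)+\tfrac{947-579e}{256}a_2\right],$$

$$\eta^*=\frac{(1+\frac45\xi)[1-\frac25(1-3e)\xi]}{\nu_\eta-\frac12\zeta_0^*}+\frac{384}{25\pi}\phi\xi\left(1-\tfrac1{16}a_2\right),$$

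$$\kappa_k=\frac23\,\frac{1+2a_2+\frac35(1+e)\xi[2e-1+(1+e)a_2]}{\nu_\kappa-2\zeta_0^*},\qquad\kappa^*=\left(1+\tfrac65\xi\right)\kappa_k+\frac{256}{25\pi}\phi\xi\left(1+\tfrac7{16}a_2\right),$$

$$\mu^*=\left(1+\tfrac65\xi\right)\frac{g\zeta_0^*\kappa_k+\frac23a_2+\frac25(1+g)\xi\left[e(e-1)+\frac16(16-3e+3e^2)a_2\right]}{\nu_\kappa-\frac32\zeta_0^*}.$$

TABLE I. Coefficients of Eq. (9), obtained by substituting the expressions above into Eqs. (4), (7) and (8). The last column gives the regime.

| $e$ | $\phi$ | $\kappa$ | $K$ | $\eta_n$ | $L_{Cluster}/L_{Vortex}$ | $R^2$ | $\alpha$ | $\beta$ | $s$ | $\Delta$ | Regime |
|---|---|---|---|---|---|---|---|---|---|---|---|
| 0.25 | 0 | 5.219 | 1.503 | 0 | 1.001 | 3.53 | 6.60 | −2.800 | 0.111 | 4.38 | iii |
| 0.25 | 0.05 | 5.281 | 1.804 | −0.051 | 1.035 | 3.32 | 4.45 | −2.328 | 0.068 | 3.39 | iii |
| 0.25 | 0.10 | 5.247 | 2.267 | −0.005 | 1.101 | 2.98 | 2.65 | −1.376 | 0.047 | 1.46 | iii |
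| 0.25 | 0.15 | 5.069 | 2.898 | 0.190 | 1.186 | 2.50 | 1.46 | −0.512 | 0.045 | −0.26 | ii |
| 0.40 | 0 | 5.065 | 1.889 | 0 | 1.122 | 4.30 | 4.23 | −1.613 | 0.083 | 1.98 | iii |
| 0.40 | 0.05 | 5.117 | 2.352 | −0.023 | 1.189 | 3.95 | 2.67 | −1.174 | 0.051 | 1.07 | iii |
| 0.40 | 0.10 | 5.059 | 2.970 | 0.069 | 1.274 | 3.44 | 1.58 | −0.588 | 0.040 | −0.12 | ii |
| 0.40 | 0.15 | 4.858 | 3.720 | 0.320 | 1.363 | 2.77 | 0.90 | −0.107 | 0.042 | −1.08 | ii |
| 0.40 | 0.20 | 4.525 | 4.559 | 0.732 | 1.440 | 2.06 | 0.48 | 0.168 | 0.051 | −1.62 | i |
| 0.60 | 0 | 4.685 | 2.515 | 0 | 1.295 | 6.24 | 2.51 | −0.756 | 0.058 | 0.238 | iii |
| 0.64 | 0 | 4.585 | 2.650 | 0 | 1.329 | 6.89 | 2.28 | −0.641 | 0.055 | 0.003 | iii |
| 0.70 | 0 | 4.426 | 2.853 | 0 | 1.379 | 8.20 | 1.99 | −0.493 | 0.050 | −0.297 | ii |

Table I shows that the boundary $\Delta=0$ passes through the parameter range of Ref. [5]. At none of the tabulated points in that range is the band state stable at onset. In every row of regimes (ii) and (iii), the first coefficient in Eq. (15) is more than twenty times the second. For a dilute gas, $\Delta$ changes sign at $e_t\approx0.6405$, and nearby $\Delta\approx5.5(e_t-e)$.

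Near $e_t$, the length $L_*$ itself can be found by extending Eq. (12) to fifth order. The new coefficient is needed only at $\Delta=0$, and it can be read from the steady solutions. With $\theta=\sqrt T$ and $p=n\theta^2$, the steady energy equation of the dilute gas is

$$R\left(\tfrac32\mathbf u\cdot\nabla p+\tfrac52p\nabla\cdot\mathbf u\right)=3\lambda p-3(1+\epsilon')\frac{p^2}\theta+\theta S:\nabla\mathbf u+\nabla\cdot\left(2K\theta^2\nabla\theta+\mu\theta^3\nabla\ln p\right),\tag{17}$$

and $\sigma=\theta S$ in Eq. (2). It is convenient here to normalize by $\langle p\rangle=\langle\theta\rangle=1$. Since $L_{Vortex}$ is inversely proportional to the mean density, $1+\epsilon=(1+\epsilon')\langle n\rangle^2$.

We expand in powers of $U$, now with $\mathbf u_1=(\cos y,\cos x,0)$, $\lambda=1-U^2/3+\lambda_4U^4$ and $\epsilon'=\epsilon_4U^4$. Define

$$P=\sin x\sin y,\quad H=\cos2x+\cos2y,\quad W=\sin x+\sin y,\quad F=W\cos x\cos y.$$

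These have $k^2=2,4,1,5$, and $\langle P^2\rangle=\frac14$, $\langle H^2\rangle=1$, $\langle F^2\rangle=\frac18$. They satisfy $S_{1xy}=-W$, $\mathbf u_1\cdot\nabla\mathbf u_1=-\nabla P$, $\mathbf u_1\cdot\nabla P=F$ and $\mathbf u_1\cdot\nabla H=-4F$. Writing $\simeq$ for equality of the components along $1$, $P$ and $H$, we have

$$P^2\simeq\tfrac14(1-H),\quad PH\simeq-P,\quad H^2\simeq1,\quad W^2=1+2P-\tfrac12H,\quad\mathbf u_1\cdot\nabla F\simeq\tfrac12(H-P).$$

The second-order fields are $\mathbf u_2=0$, $p_2=P$, $\theta_2=\beta P-\frac12sH$ and $n_2=\alpha P+sH$.

At third order, $\nabla\cdot\mathbf u_3=-(\alpha-4s)F$, and the momentum equation is

$$R\nabla p_3-\mathbf u_3-\nabla\cdot S_3=\left(n_2-\tfrac13\right)\mathbf u_1+\nabla\cdot(\theta_2S_1)=\frac{8s+6\beta-1}5\nabla F+\frac{2-s-7\beta}{10}\mathbf V+\frac{5s}4\mathbf Y.$$

The solenoidal fields $\mathbf V$ and $\mathbf Y$ have $V_x=\cos2x\cos y+2\sin x\sin2y$ and $Y_x=\cos3y$, with $y$ components given by $x\leftrightarrow y$. The solution of these equations and Eq. (17) is $\mathbf u_3=c_1\nabla F+c_2\mathbf V+c_3\mathbf Y$ and $(p_3,\theta_3,n_3)=(p_F,\theta_F,n_F)F$, where

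$$c_1=\frac{\alpha-4s}5,\quad c_2=\frac{2-s-7\beta}{40},\quad c_3=\frac{5s}{32},\quad Rp_F=\frac{8s+6\beta-1}5-\frac{17}3c_1,$$

$$(10K-3)\theta_F=\tfrac12R(25c_1-3)-(3+5\mu)p_F,\qquad n_F=p_F-2\theta_F.\tag{18}$$

With $\omega=3c_2-2c_1$, it follows that

$$\mathbf u_1\cdot\mathbf u_3\simeq\left(2c_2-\tfrac12c_1\right)P+\tfrac12(c_1+c_2+c_3)H,\qquad S_1:\nabla\mathbf u_3\simeq\omega P+\tfrac12(3c_3-\omega)H.$$

At fourth order we need only $p_4\simeq p_PP+p_HH$ and $\theta_4\simeq\theta_PP+\theta_HH$. Continuity gives $\nabla\cdot\mathbf u_4\simeq\frac12n_F(P-H)$. The momentum equation is

$$R\,\mathbf f=\mathbf u_4+\nabla\cdot S_4-R\nabla p_4+n_3\mathbf u_1+\nabla\cdot(\theta_3S_1),\qquad\mathbf f=n_2\mathbf u_1\cdot\nabla\mathbf u_1+\mathbf u_1\cdot\nabla\mathbf u_3+\mathbf u_3\cdot\nabla\mathbf u_1.$$

We project it on $\nabla P$ and $\nabla H$, using $\langle\mathbf f\cdot\nabla P\rangle=\frac12c_2-\frac18c_1$ and $\langle\mathbf f\cdot\nabla H\rangle=2s+4(c_1+c_2)$. This gives

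$$p_P=\frac{c_1}4-c_2+\frac{4n_F+3\theta_F}{6R},\qquad p_H=-\frac s2-c_1-c_2-\frac{2n_F}{3R}.\tag{19}$$

Setting $\Omega=\frac14R(5n_F-3p_F)$, the fourth order of Eq. (17) is

$$\begin{aligned}\Omega(P-H)\simeq{}&3(\lambda_4-\epsilon_4)-P-3(p_4-\theta_4)-3(P-\theta_2)^2+\theta_2W^2+2S_1:\nabla\mathbf u_3\\&+\nabla^2\left[2K(\theta_4+\theta_2^2)+\mu\left(p_4-\tfrac12P^2\right)\right]+3\mu\nabla\cdot(\theta_2\nabla P).\end{aligned}$$

Since $\nabla\cdot(\theta_2\nabla P)\simeq\frac12\beta H$, its three components are

$$\begin{aligned}\lambda_4-\epsilon_4&=\tfrac14(1-\beta)^2+\tfrac14s^2-\tfrac1{12}(2\beta+s),\\(4K-3)\theta_P&=-\Omega-1-(3+2\mu)p_P+(4-3\beta)s+\tfrac32\beta+2\omega-4K\beta s,\\(8K-3)\theta_H&=\Omega-(3+4\mu)p_H+\tfrac34(1-\beta)^2-\tfrac12(s+\beta)+3c_3-\omega+2K\beta^2+\tfrac12\mu(3\beta-1).\end{aligned}\tag{20}$$

The density $n_4=p_4-2\theta_4-2P\theta_2+3\theta_2^2$ has mean $\langle n_4\rangle=-\frac12\beta+\frac34(\beta^2+s^2)$. Its $H$ component is $n_H=p_H-2\theta_H+\frac12\beta-\frac34\beta^2$.

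Finally, we project the fifth order of Eq. (2) on $\mathbf u_1$. By continuity, the inertial term reduces to $R\langle\nabla P\cdot\mathbf u_4\rangle=-Rn_F/8$. Using $|\mathbf u_1|^2=1+H/2$, we find

$$-\frac{Rn_F}8=\lambda_4-\frac s6+\langle n_4\rangle+\frac{n_H+\theta_H-\theta_P}2+\frac{\alpha(4c_2-c_1)}8+\frac{s(c_1+c_2+c_3)}2-\frac{\beta\omega-s(3c_3-\omega)}4.\tag{21}$$

Equations (18)–(21) determine $\epsilon=BU^4$, with $B=\epsilon_4+2\langle n_4\rangle$. At $e_t$, the inputs are $K=2.652$, $\mu=1.932$ and $R^2=6.90$. Successive substitution gives

$$c_1=0.412,\quad c_2=0.161,\quad c_3=0.0086,\quad Rp_F=-3.213,\quad R\theta_F=2.800,$$

$$p_P=-0.706,\quad p_H=0.251,\quad\theta_P=1.512,\quad\theta_H=-0.509,$$

$$\langle n_4\rangle=0.628,\quad\lambda_4=1.139,\quad\epsilon_4=0.365,\quad B=1.62.$$

For $\Delta=O(U^2)$ and $\epsilon=O(U^4)$, Eq. (12) therefore becomes

$$\frac{dU}{d\tau}=U\left(\epsilon+\tfrac14\Delta U^2-BU^4\right).\tag{22}$$

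Because $B>0$, the subcritical branch turns back at $U^2=\Delta/8B$ and $\epsilon=-\Delta^2/64B$. Only cells attain the bound (10) in this range, so they set the threshold. To leading order in $e_t-e>0$,

$$\frac{L_*}{L_{Vortex}}=1-\frac{\Delta^2}{128B}\approx1-0.15\,(e_t-e)^2.\tag{23}$$

The branch beyond the turning point is stable to amplitude perturbations by Eq. (22). The last five rates in Eq. (13) are unchanged at leading order and are negative, so the branch is also stable to three-dimensional perturbations. For $L_*<L<L_{Vortex}$, the uniform and cellular states are thus both stable, and the transition is hysteretic. When $L$ passes $L_{Vortex}$, the amplitude jumps to $U^2=\Delta/4B$. By Eq. (15), the main density modulation jumps to

$$\alpha U^2\approx1.9\,(e_t-e).\tag{24}$$

In summary, the linear length $L_{Vortex}$ is the threshold of the Navier-Stokes-order equations when $\Delta<0$, and it overestimates the threshold when $\Delta>0$. The second case includes the more dilute part of the range examined in Ref. [5]. There, vortices and density inhomogeneities can persist together in domains smaller than both linear lengths. Near $e_t$, the shift in length is quadratic in $e_t-e$, whereas the density jump is linear. Close agreement between MD and $L_{Vortex}$ is therefore compatible with a discontinuous transition.

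The analysis has three limitations. First, Eqs. (23) and (24) apply to a dilute gas near $e_t$. Where $\Delta$ is of order unity, we have established the inequality (14) but not the value of $L_*$. Second, the expansion requires $RU$ to be small. For nearly elastic particles this confines it to $\epsilon\ll1-e$, so it does not address the bands observed farther above threshold [10,12]. Third, as in Refs. [3,5], fluctuations and Burnett-order terms are neglected, and the latter may shift $e_t$. Simulations could test the predictions by looking for the density peak at $2\sqrt2\pi/L$ and for hysteresis in runs started from a cellular flow.

---

[1] I. Goldhirsch and G. Zanetti, Phys. Rev. Lett. **70**, 1619 (1993).

[2] S. McNamara, Phys. Fluids A **5**, 3056 (1993).

[3] V. Garzó, Phys. Rev. E **72**, 021106 (2005).

[4] V. Garzó and J. W. Dufty, Phys. Rev. E **59**, 5895 (1999).

[5] P. P. Mitrano, V. Garzó, A. M. Hilger, C. J. Ewasko, and C. M. Hrenya, Phys. Rev. E **85**, 041303 (2012); arXiv:1202.4977.

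[6] V. Garzó, A. Santos, and J. M. Montanero, Physica A **376**, 94 (2007).

[7] V. K. Gupta, P. Shukla, and M. Torrilhon, J. Fluid Mech. **836**, 451 (2018).

[8] P. P. Mitrano, J. R. Zenk, S. Benyahia, J. E. Galvin, S. R. Dahl, and C. M. Hrenya, J. Fluid Mech. **738**, R2 (2014).

[9] J. J. Brey, M. J. Ruiz-Montero, and D. Cubero, Phys. Rev. E **60**, 3150 (1999).

[10] R. Soto, M. Mareschal, and M. Malek Mansour, Phys. Rev. E **62**, 3836 (2000).

[11] J. Wakou, R. Brito, and M. H. Ernst, J. Stat. Phys. **107**, 3 (2002).

[12] J. J. Brey, M. J. Ruiz-Montero, and A. Domínguez, Phys. Rev. E **78**, 041301 (2008).

[13] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[14] T. S. Motzkin and E. G. Straus, Canad. J. Math. **17**, 533 (1965).
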